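\documentclass[12pt,a4paper]{amsart}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\usepackage{amssymb}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\cN{\mathcal{N}}
\def\dd{\mathrm{d}}
\def\eq{\mathbf{e}_q}

\begin{document}

\title[Subcritical branching killed L\'evy processes]{A short proof of the asymptotics of subcritical branching killed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subcritical branching L\'evy process killed at the origin, Ren, Song and Zhu determined the asymptotics of the survival probability, of the maximal position at time $t$ and of the all-time maximum. We give short proofs of all these results, with the same constants. The branching is handled by a union bound. The conditioned limit theorems for the motion are proved from the Wiener--Hopf factorization, optional stopping and the ordinary local limit theorem. Their moment assumption of order $2+\delta$ is weakened to finite variance.
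\end{abstract}
\subjclass[2020]{Primary: 60J80; Secondary: 60G51}
\keywords{Branching killed L\'evy process, survival probability, maximal displacement, Yaglom limit, Wiener--Hopf factorization}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Fix a real L\'evy process $(\xi_t,\bP_x)$, a rate $\beta>0$ and a law $(p_k)_{k\ge0}$ with mean $m$. Under $\P_x$, a population descends from one particle placed at $x$. Each particle lives for an exponential time of rate $\beta$, during which its displacement is an independent copy of $\xi$. When it dies it leaves $k$ children at its position with probability $p_k$. The lifetimes and offspring numbers form the \emph{family tree}, which is independent of the displacements. Write $\cN_t$ for the set of particles alive at time $t$, $X_u$ for the ancestral path of the particle $u$, and $\widetilde\zeta:=\inf\{t:\cN_t=\emptyset\}$.

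The branching killed L\'evy process retains only the particles in
\[
\cN^0_t:=\Big\{u\in\cN_t:\ \inf_{s\le t}X_u(s)>0\Big\}.
\]
With $\max\emptyset=-\infty$, the quantities of interest are
\[
\zeta:=\inf\{t:\cN^0_t=\emptyset\},\qquad M_t:=\max_{u\in\cN_t^0}X_u(t),\qquad M:=\sup_{t\ge0}M_t .
\]

The critical case $m=1$ was treated by Hou, Ren and Song \cite{HRS}. For $m<1$, the tails of $\zeta$, $M_t$ and $M$ were found by Hou, Ren, Song and Zhu \cite{HRSZ} for Brownian motion with drift, and by Ren, Song and Zhu \cite{RSZ} for L\'evy processes. On the all-time maximum, see also Profeta \cite{Profeta} for spectrally negative motion without killing, and Hou and Zhang \cite{HZ} for branching random walks.

The proofs in \cite{RSZ} combine nonlinear Feynman--Kac formulas with a conditioned local limit theorem of order $t^{-3/2}$. The latter takes up most of that paper. It is obtained by the method of Grama and Xiao \cite{GX}, through a coupling with Brownian motion and a conditioned central limit theorem with a rate. Limit theorems of this order go back to Iglehart \cite{Iglehart} for random walks. For L\'evy processes the closest earlier result is that of Hirano \cite{Hirano}, which uses the Wiener--Hopf factorization and has constants expressed by ladder renewal functions; see also \cite{KP,DR}. The notes \cite{DW} survey the available methods for random walks.

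Our purpose is to prove the main results of \cite{RSZ} in a few pages. We quote no lemma of \cite{RSZ} and no conditioned limit theorem.

\subsection{Main results}

Throughout, $m\in(0,1)$ and
\begin{equation}\label{LlogL}
\sum_{k\ge1}k(\log k)p_k<\infty .
\end{equation}
Put $\alpha:=\beta(1-m)$, so that $\E_x|\cN_t|=e^{-\alpha t}$, and
\[
g(t):=\P_0(\widetilde\zeta>t),\qquad \theta(t):=e^{\alpha t}g(t).
\]
A union bound over $\cN_s$ gives $g(s+t)\le e^{-\alpha s}g(t)$, so $\theta$ is non-increasing. By the classical $L\log L$ criterion \cite[p.~121, Theorem 2.4]{AH}, condition \eqref{LlogL} makes its limit positive:
\begin{equation}\label{Csub}
1=\theta(0)\ge\theta(t)\downarrow C_{sub}>0\qquad (t\to\infty).
\end{equation}
This is the only way in which \eqref{LlogL} is used.

Let $\mu$ and $\sigma^2$ be the mean and variance of $\xi_1$ under $\bP_0$, and let
\[
\tau:=\inf\Big\{t\ge0:\ \inf_{s\le t}\xi_s\le0\Big\}
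\]
be the killing time. By quasi-left-continuity, $\xi_\tau\le0$ a.s.\ on $\{\tau<\infty\}$. The following conditions will appear.

\smallskip
{\bf(H1$'$)} $0<\sigma^2<\infty$.

{\bf(H2)} $\xi_1$ is not carried by a set of the form $a+h\mathbb Z$.

{\bf(H3)} $\Psi(\lambda):=\log\bE_0(e^{\lambda\xi_1})$ is finite on some interval $(0,\Lambda)$, and $\Psi'(\lambda_*)=0$ for some $\lambda_*\in(0,\Lambda)$.
\smallskip

If $\mu=0$ and {\bf(H1$'$)} holds, then $\xi$ oscillates, so $\tau<\infty$ a.s., and we set
\[
R(x):=x-\bE_x(\xi_\tau)\ge x,\qquad x>0 .
\]
The same function for the L\'evy process $-\xi$ is denoted by $\widehat R$. Both are finite, as Lemma \ref{lem-wald} will show. Under {\bf(H2)} and {\bf(H3)}, define
\begin{equation}\label{esscher}
\frac{\dd\bP_x^{\lambda_*}}{\dd\bP_x}\Big|_{\sigma(\xi_s,\,s\le t)}=e^{\lambda_*(\xi_t-x)-\Psi(\lambda_*)t}.
\end{equation}
Under $\bP^{\lambda_*}$, $\xi$ is a non-lattice L\'evy process with mean $0$ and variance $\Psi''(\lambda_*)\in(0,\infty)$. We write $R^*$ and $\widehat R^*$ for its functions $R$ and $\widehat R$, and put
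\begin{align*}
\kappa(x)&:=\frac{2R^*(x)e^{\lambda_*x}}{\sqrt{2\pi\Psi''(\lambda_*)^3}},\\
I_N(y)&:=e^{(\alpha-\Psi(\lambda_*))N}\int_0^\infty\P_z(M_N>y)e^{-\lambda_*z}\widehat R^*(z)\,\dd z .
\end{align*}

The four statements below are those of \cite{RSZ}, with the same numbers. The first concerns the survival probability. Note that $\{\zeta>t\}=\{M_t>0\}$.

\begin{theorem}\label{thm-survival}
Let $x>0$.
\begin{enumerate}
\item If $\mu=0$ and {\bf(H1$'$)} holds, then
\[
\lim_{t\to\infty}\sqrt t\,e^{\alpha t}\P_x(\zeta>t)=\frac{2C_{sub}R(x)}{\sqrt{2\pi\sigma^2}} .
\]
\item If $0<\mu<\infty$, then $q_x:=\bP_x(\tau=\infty)>0$ and
\[
\lim_{t\to\infty}e^{\alpha t}\P_x(\zeta>t)=q_xC_{sub}.
\]
\item If $\mu<0$ and {\bf(H2)}, {\bf(H3)} hold, then $C_0:=\lim_{N\to\infty}I_N(0)$ exists in $(0,\infty)$ and
\[
\lim_{t\to\infty}t^{3/2}e^{(\alpha-\Psi(\lambda_*))t}\P_x(\zeta>t)=C_0\,\kappa(x).
\]
\end{enumerate}
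\end{theorem}

The second describes the maximal position at time $t$.

\begin{theorem}\label{thm-Mt}
Let $x>0$.
\begin{enumerate}
\item If $\mu=0$ and {\bf(H1$'$)} holds, then for $y\ge0$,
\[
\lim_{t\to\infty}\sqrt t\,e^{\alpha t}\P_x(M_t>y\sqrt t)=\frac{2C_{sub}R(x)}{\sqrt{2\pi\sigma^2}}\,e^{-y^2/(2\sigma^2)} .
\]
\item If $\mu>0$ and {\bf(H1$'$)} holds, then for $y\in\R$,
\[
\lim_{t\to\infty}e^{\alpha t}\P_x(M_t>\mu t+y\sqrt t)=\frac{q_xC_{sub}}{\sqrt{2\pi}}\int_{y/\sigma}^\infty e^{-z^2/2}\,\dd z .
\]
\item If $\mu<0$ and {\bf(H2)}, {\bf(H3)} hold, then for $y\ge0$ the limit $C_1(y):=\lim_{N\to\infty}I_N(y)$ exists in $(0,\infty)$ and
\[
\lim_{t\to\infty}t^{3/2}e^{(\alpha-\Psi(\lambda_*))t}\P_x(M_t>y)=C_1(y)\,\kappa(x).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-yaglom}
Let $x>0$. In the three cases of Theorem \ref{thm-Mt}, under $\P_x(\,\cdot\mid\zeta>t)$ and as $t\to\infty$:
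\begin{enumerate}
\item $M_t/(\sigma\sqrt t)$ converges in law to the Rayleigh density $ze^{-z^2/2}1_{\{z>0\}}$;
\item $(M_t-\mu t)/\sqrt t$ converges in law to $N(0,\sigma^2)$;
\item $M_t$ converges in law, and the limit does not depend on $x$.
\end{enumerate}
\end{corollary}

For the last statement, let $\xi$ be spectrally negative; as usual, monotone paths are excluded. Let $\psi(\alpha)$ be the positive root of $\Psi(\lambda)=\alpha$. The scale function $W^{(\alpha)}$ is the continuous function on $[0,\infty)$ whose Laplace transform is $1/(\Psi(\lambda)-\alpha)$ for $\lambda>\psi(\alpha)$.

\begin{theorem}\label{thm-M}
If $\xi$ is spectrally negative, there is $C_2(\alpha)\in[C_{sub},1]$ such that for all $x>0$,
\[
\lim_{y\to\infty}e^{\psi(\alpha)y}\P_x(M>y)=C_2(\alpha)W^{(\alpha)}(x)\Psi'(\psi(\alpha)).
\]
\end{theorem}

\begin{remark}
In \cite{RSZ}, Theorems \ref{thm-survival} and \ref{thm-Mt} are stated under the condition (H1) that $\bE_0|\xi_1|^{2+\delta}<\infty$ for some $\delta>0$. We have also adjusted two normalizations. When $\mu>0$, $\sigma^2$ has to be the variance rather than the second moment, and the Rayleigh limit requires division by $\sigma$.
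\end{remark}

\begin{remark}
The killed process of \cite{RSZ} is the one defined above, but $R$ and $q_x$ are written there with $\tau_0^-:=\inf\{t:\xi_t<0\}$. For $x>0$ we have $\tau=\tau_0^-$ $\bP_x$-a.s.\ unless $\xi$ is compound Poisson \cite[Lemma 49.6]{Sato}. In that case the same barrier must be used in the process and in the constants: for the simple symmetric walk, $R(1)=1$ while $1-\bE_1(\xi_{\tau_0^-})=2$. Our proofs also cover compound Poisson particles killed at $\tau_0^-$. One replaces $\tau$ by $\tau_0^-$ and conditions such as $A_t<x$ below by $A_t\le x$, and uses $\{\zeta>t\}=\{M_t>-1\}$.
\end{remark}

\subsection{Proof strategies and organization of the paper}

Section \ref{sec-prelim} states the classical facts that we use. Section \ref{sec-cond} contains the conditioned limit theorems. Theorems \ref{thm-survival} and \ref{thm-Mt} are proved in Section \ref{sec-main}, and Theorem \ref{thm-M} in Section \ref{sec-M}.

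The proof of Theorem \ref{thm-survival} has three steps.

First, consider the particles alive at time $t-N$ that have descendants at time $t$. A union of events indexed by these particles is at least as likely as one of them, and its probability is at most their sum. This traps $e^{\alpha t}\P_x(\zeta>t)$ between $C_{sub}$ and $\theta(N)$ times one and the same expectation for the killed motion (Lemma \ref{lem-compare}). It replaces the Feynman--Kac formula and the Brownian coupling in the branching part of \cite{RSZ}. Letting $t\to\infty$ and then $N\to\infty$ is as in \cite{HRSZ,RSZ}. The underlying fact, that the survivors of a subcritical tree have a recent common ancestor, is classical \cite{Zubkov}.

Second, the logarithmic derivative of the Wiener--Hopf factorization is a convolution equation (Lemma \ref{lem-rec}). We insert the test function and the starting point directly into it, and the $t^{-3/2}$ limit follows by dominated convergence (Theorem \ref{thm-local}). No passage from Laplace transforms to general test functions is needed in the limit, and possible jumps of $R$ cause no difficulty. The equation itself is known. It is the continuous-time form of the Spitzer--Baxter recursion, which Vatutin and Wachtel \cite{VW} used for local limit theorems. It is also one step of the stick-breaking representation \cite{PU}, and it is applied to heavy-tailed L\'evy processes in \cite{Xu} and \cite[Section 2.2]{CWX}.

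Third, Wald's identity at an exponential time gives both the tail of $\tau$ and the constant in the local theorem, directly in terms of $R$ and $\widehat R$ (Lemma \ref{lem-wald}). Up to normalization, the product formula in that lemma is the familiar one with ladder renewal functions; see again \cite{CWX}. Here it is obtained without local times, ladder processes or excursions.

Theorem \ref{thm-Mt} also needs the Rayleigh limit for the motion, known for random walks from \cite{Bolthausen}. We read it off from the imaginary part of a martingale identity. This is a Fourier version of the approximate reflection argument of Denisov, Tarasov and Wachtel \cite{DTW}. The auxiliary results of \cite[Section 3]{RSZ} include error rates and a larger class of test functions; we neither need nor reprove these.

The letter $C$ denotes a finite constant that may change from line to line and does not depend on time. We write $z^\pm:=\max(\pm z,0)$.

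\section{Preliminaries}\label{sec-prelim}

Put
\[
A_t:=\xi_0-\inf_{s\le t}\xi_s,\qquad B_t:=\xi_t-\inf_{s\le t}\xi_s .
\]
The law of $(A,B)$ does not depend on the starting point, and we write $\bP=\bP_0$, $\bE=\bE_0$. Under $\bP_x$,
\begin{equation}\label{AB}
\xi_t=x-A_t+B_t,\qquad \{\tau>t\}=\{A_t<x\}.
\end{equation}
Let $\eq$ be an independent exponential time of rate $q>0$. The Wiener--Hopf factorization \cite[Section 45]{Sato} states that, for every L\'evy process and all $\lambda_1,\lambda_2\ge0$,
\begin{equation}\label{WH}
\bE\big(e^{-\lambda_1A_{\eq}-\lambda_2B_{\eq}}\big)
=\exp\Big\{\int_0^\infty\frac{e^{-qt}}{t}\Big(\bE\big(e^{-\lambda_1\xi_t^--\lambda_2\xi_t^+}\big)-1\Big)\dd t\Big\}.
\end{equation}
Since $\xi_t^+\xi_t^-=0$, the exponent is a function of $\lambda_1$ plus a function of $\lambda_2$. Thus $A_{\eq}$ and $B_{\eq}$ are independent, and their laws are exchanged when $\xi$ is replaced by $-\xi$. Differentiating at $\lambda_2=0$ gives
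\begin{equation}\label{meanB}
\bE(B_{\eq})=\int_0^\infty t^{-1}e^{-qt}\,\bE(\xi_t^+)\,\dd t .
\end{equation}

Next let $\mu=0$ and assume {\bf(H1$'$)}. The concentration inequality \cite[Chapter III]{Petrov} says that $\sup_z\bP(\xi_t\in[z,z+1])\le Ct^{-1/2}$. Under {\bf(H2)}, the local limit theorem \cite{Stone} says that $\sqrt t\,\bP(\xi_t\in z+J)\to|J|/\sqrt{2\pi\sigma^2}$ for each bounded interval $J$, locally uniformly in $z$. The references treat integer $t$; for real $t$, condition on the tight, independent increment $\xi_t-\xi_{[t]}$. Summing the first bound over unit intervals gives, for $\lambda>0$,
\begin{equation}\label{conc}
\bE\big(e^{-\lambda|\xi_t|}\big)\le Ct^{-1/2},\qquad t>0 .
\end{equation}
Under {\bf(H2)}, if $k$ is Borel, almost everywhere continuous and $|k(z)|\le Ce^{-\lambda|z|}$, then
\begin{equation}\label{LLT}
\lim_{t\to\infty}\sqrt t\,\bE\big(k(\xi_t)\big)=\frac1{\sqrt{2\pi\sigma^2}}\int_\R k(z)\,\dd z .
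\end{equation}
Indeed, the local limit theorem gives this for compactly supported $k$, and \eqref{conc} with $\lambda/2$ controls the tails.

We also use the Tauberian theorem \cite[Section XIII.5]{Feller}: if $G$ is monotone and $\int_0^\infty e^{-qt}G(t)\,\dd t\sim cq^{-1/2}$ as $q\downarrow0$, with $0<c<\infty$, then $G(t)\sim c/\sqrt{\pi t}$ as $t\to\infty$.

For spectrally negative $\xi$, write $\gamma:=\psi(\alpha)$, $W:=W^{(\alpha)}$ and $\tau_y^+:=\inf\{t:\xi_t>y\}$. Upward passage occurs without overshoot. By \cite[Theorems 3.12 and 8.1]{Kyp}, for $0<x<y$,
\begin{equation}\label{exit}
\bE_0\big(e^{-\alpha\tau_y^+}\big)=e^{-\gamma y},\qquad
\bE_x\big(e^{-\alpha\tau_y^+};\tau_y^+<\tau\big)=\frac{W(x)}{W(y)},
\end{equation}
and by \cite[Lemma 3.3]{KKR},
\begin{equation}\label{Wasym}
\lim_{y\to\infty}e^{-\gamma y}W(y)=1/\Psi'(\gamma).
\end{equation}

The case of positive drift is elementary. We include the argument, which is essentially that of \cite{RSZ}.

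\begin{lemma}\label{lem-pos}
If $0<\mu<\infty$ and $x>0$, then $q_x>0$. If moreover {\bf(H1$'$)} holds, then the law of $(\xi_t-\mu t)/\sqrt t$ under $\bP_x(\,\cdot\mid\tau>t)$ converges to $N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
If $q_x=0$, then $\xi$ a.s.\ falls at least $x$ below its starting point. By the strong Markov property $\inf_t\xi_t=-\infty$ a.s., which contradicts $\xi_t/t\to\mu$. For fixed $s$, the central limit theorem for $\xi_t-\xi_s$ shows that $(\xi_t-\mu t)/\sqrt t$ is asymptotically $N(0,\sigma^2)$ given $\{\tau>s\}$. For $t>s$, the events $\{\tau>s\}$ and $\{\tau>t\}$ differ by probability at most $\bP_x(s<\tau<\infty)$, which tends to $0$ as $s\to\infty$.
\end{proof}

\section{Conditioned limit theorems for L\'evy processes}\label{sec-cond}

In this section $\mu=0$ and {\bf(H1$'$)} holds.

\begin{lemma}\label{lem-rec}
Let $\eta$ be an independent copy of $\xi$ started from $0$. For every bounded Borel function $\phi$ on $[0,\infty)^2$ and every $t>0$,
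\begin{equation}\label{rec}
t\,\bE\big(\phi(A_t,B_t)\big)=\int_0^t\bE\big(\phi(A_s+\eta_{t-s}^-,\,B_s+\eta_{t-s}^+)\big)\,\dd s .
\end{equation}
Moreover, for every $\lambda>0$,
\begin{equation}\label{apriori}
\bE\big(e^{-\lambda(A_t+B_t)}\big)\le C(1+t)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(t):=\bE(e^{-\lambda_1A_t-\lambda_2B_t})$ and $G(t):=\bE(e^{-\lambda_1\xi_t^--\lambda_2\xi_t^+})$. These are bounded continuous functions; denote their Laplace transforms by $\widetilde F$ and $\widetilde G$. The left side of \eqref{WH} is $q\widetilde F(q)$. Taking logarithmic derivatives in $q$ gives $1/q+\widetilde F'/\widetilde F=1/q-\widetilde G$. Hence $-\widetilde F'=\widetilde F\widetilde G$, that is,
\begin{equation}\label{conv}
tF(t)=\int_0^tF(s)G(t-s)\,\dd s .
\end{equation}
The two sides of \eqref{rec} are integrals of $\phi$ against two finite measures on $[0,\infty)^2$. By \eqref{conv} these measures have the same Laplace transform, so \eqref{rec} holds.

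Now take $\lambda_1=\lambda_2=\lambda$, so that $G(t)\le Ct^{-1/2}$ by \eqref{conc}. Suppose that $F(t)=O(t^{-\rho})$ as $t\to\infty$, with $\rho\ge0$ and $\rho\ne1$. Splitting \eqref{conv} at $t/2$ and using $F\le 1$, we get
\[
tF(t)\le Ct^{-1/2}\int_0^{t/2}F(s)\,\dd s+Ct^{1/2}\sup_{t/2\le s\le t}F(s)=O\big(t^{1/2-\min(\rho,1)}\big).
\]
So $\rho$ improves to $\frac12+\min(\rho,1)$. Applying this successively with $\rho=0,\frac12,\frac34,\frac54$ gives \eqref{apriori}.
\end{proof}

\begin{lemma}\label{lem-wald}
For $x,y>0$, the numbers $R(x)$ and $\widehat R(y)$ are finite,
\begin{equation}\label{green}
\int_0^\infty\bP(A_t<x,\,B_t<y)\,\dd t=\frac{2}{\sigma^2}R(x)\widehat R(y),
\end{equation}
and
\begin{equation}\label{tail}
\lim_{t\to\infty}\sqrt t\,\bP_x(\tau>t)=\frac{2R(x)}{\sqrt{2\pi\sigma^2}} .
\end{equation}
\end{lemma}

\begin{proof}
The martingale $\xi$ stopped at $\tau\wedge\eq$ is bounded in $L^2$, so $\bE_x(\xi_{\tau\wedge\eq})=x$. By \eqref{AB} and the independence of $A_{\eq}$ and $B_{\eq}$, this reads
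\[
x-\bE_x(\xi_\tau;\tau\le\eq)=\bE\big((x-A_{\eq})^+\big)+\bE(B_{\eq})\,\bP(A_{\eq}<x).
\]
Let $q\downarrow0$. The left side increases to $R(x)\in[x,\infty]$. The first term on the right is at most $x\bP_x(\tau>\eq)$, which tends to $0$. The ratio $\bE(\xi_t^+)/\sqrt t$ is at most $\sigma$, and it tends to $\sigma/\sqrt{2\pi}$ by the central limit theorem and boundedness in $L^2$. So \eqref{meanB} gives $\bE(B_{\eq})\sim\sigma/\sqrt{2q}$. Applying the same argument to $-\xi$, we obtain
\begin{equation}\label{abel}
\frac{\bP(A_{\eq}<x)}{\sqrt q}\to\frac{\sqrt2}{\sigma}R(x),\qquad
\frac{\bP(B_{\eq}<y)}{\sqrt q}\to\frac{\sqrt2}{\sigma}\widehat R(y).
\end{equation}
By independence, the product of the two left sides is $\int_0^\infty e^{-qt}\bP(A_t<x,B_t<y)\,\dd t$. This proves \eqref{green}. The integral in \eqref{green} is finite by \eqref{apriori}, and $R(x)$, $\widehat R(y)$ are positive, so both are finite. Finally $\bP(A_{\eq}<x)=q\int_0^\infty e^{-qt}\bP_x(\tau>t)\,\dd t$, so \eqref{tail} follows from \eqref{abel} and the Tauberian theorem.
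\end{proof}

\begin{theorem}\label{thm-local}
Assume also {\bf(H2)}. Let $h\ge0$ be Borel and almost everywhere continuous on $(0,\infty)$, with $h(z)\le Ce^{-\lambda z}$ for some $\lambda>0$. Then for $x>0$,
\[
\lim_{t\to\infty}t^{3/2}\,\bE_x\big(h(\xi_t);\tau>t\big)=\frac{2R(x)}{\sqrt{2\pi\sigma^6}}\int_0^\infty h(z)\widehat R(z)\,\dd z<\infty .
\]
\end{theorem}

\begin{proof}
Let $\phi(a,b):=1_{\{a<x\}}h(x-a+b)$. Then $\phi(a,b)\le Ce^{-\lambda(a+b)}$, with $C$ depending on $x$. For $a,b\ge0$ put
\[
k_{a,b}(z):=\phi(a+z^-,b+z^+)=1_{\{a<x\}}1_{\{z>a-x\}}h(x-a+b+z)
\]
and $H_r(a,b):=\bE(k_{a,b}(\xi_r))$. The function $k_{a,b}$ is almost everywhere continuous and at most $Ce^{-\lambda(a+b)}e^{-\lambda|z|}$. So \eqref{conc} and \eqref{LLT} give
\[
\sqrt r\,H_r(a,b)\le Ce^{-\lambda(a+b)},\qquad
\lim_{r\to\infty}\sqrt r\,H_r(a,b)=\frac{1_{\{a<x\}}}{\sqrt{2\pi\sigma^2}}\int_b^\infty h(z)\,\dd z .
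\]
By \eqref{AB} and \eqref{rec},
\[
t^{3/2}\,\bE_x\big(h(\xi_t);\tau>t\big)=\int_0^t\bE\big(\sqrt t\,H_{t-s}(A_s,B_s)\big)\,\dd s .
\]
By \eqref{apriori}, the range $s>t/2$ contributes at most $Ct^{-1}\int_0^{t/2}r^{-1/2}\dd r\to0$. For $s\le t/2$ we have $\sqrt t\,H_{t-s}(A_s,B_s)\le Ce^{-\lambda(A_s+B_s)}$, which is integrable for $\dd s\otimes\bP$, again by \eqref{apriori}. By dominated convergence and Fubini's theorem, the limit is finite and equals
\[
\frac1{\sqrt{2\pi\sigma^2}}\int_0^\infty h(z)\int_0^\infty\bP(A_s<x,\,B_s<z)\,\dd s\,\dd z .
\]
Now apply \eqref{green}.
\end{proof}

The next result is not needed for Theorem \ref{thm-survival}.

\begin{theorem}\label{thm-rayleigh}
For $x>0$, the law of $\xi_t/(\sigma\sqrt t)$ under $\bP_x(\,\cdot\mid\tau>t)$ converges to the Rayleigh law.
\end{theorem}

\begin{proof}
Write $\bE(e^{iu\xi_t})=e^{-t\chi(u)}$, so that $\chi(u)=\sigma^2u^2/2+o(u^2)$ as $u\to0$. Stopping the martingale $e^{iu\xi_s+s\chi(u)}$ at $\tau\wedge t$ gives
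\begin{equation}\label{fourier}
e^{t\chi(u)}\bE_x\big(e^{iu\xi_t};\tau>t\big)=e^{iux}-\bE_x\big(e^{iu\xi_\tau+\tau\chi(u)};\tau\le t\big).
\end{equation}
Fix $v\ne0$ and take $u=v/(\sigma\sqrt t)$. Then $t\chi(u)\to v^2/2$, and in particular $\operatorname{Im}\chi(u)=o(1/t)$. We take imaginary parts in \eqref{fourier} and divide by $u$.

On $\{\tau\le t\}$,
\[
u^{-1}\operatorname{Im}e^{iu\xi_\tau+\tau\chi(u)}=e^{\tau\operatorname{Re}\chi(u)}\,\frac{\sin(u\xi_\tau)}{u}+\tau\cdot o(t^{-1/2}),
\]
where the $o$-term is uniform. The first term is bounded by $C|\xi_\tau|$ and tends to $\xi_\tau$. The expectation of the second over $\{\tau\le t\}$ tends to $0$, since $\bE_x(\tau\wedge t)=O(\sqrt t)$ by \eqref{tail}. So the right side of \eqref{fourier} yields the limit $x-\bE_x(\xi_\tau)=R(x)$. On the left side, $\bP_x(\tau>t)/u\to\sqrt{2/\pi}\,R(x)/v$ by \eqref{tail}. Therefore
\[
\bE_x\Big(\sin\frac{v\xi_t}{\sigma\sqrt t}\,\Big|\,\tau>t\Big)\to\sqrt{\frac\pi2}\,ve^{-v^2/2}=\int_0^\infty\sin(vz)\,ze^{-z^2/2}\,\dd z .
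\]

The conditional laws are tight, by \eqref{tail} and the bound $\bE_x(\xi_t;\tau>t)=x-\bE_x(\xi_\tau;\tau\le t)\le R(x)$. A finite measure on $(0,\infty)$ is determined by its sine transform, which gives the Fourier transform of its odd extension. Hence every subsequential limit agrees with the Rayleigh law on $(0,\infty)$. Since the latter has mass one, the two laws are equal.
\end{proof}

\section{Proof of Theorem \ref{thm-survival} and Theorem \ref{thm-Mt}}\label{sec-main}

For $N\ge0$, $y\in\R$ and $z>0$, let
\[
f_{N,y}(z):=\P_z(M_N>y\mid\widetilde\zeta>N)=\frac{e^{\alpha N}\P_z(M_N>y)}{\theta(N)} .
\]
This function takes values in $[0,1]$. It is non-decreasing in $z$, as one sees by translating all the paths. Also $f_{0,y}(z)=1_{\{z>y\}}$.

\begin{lemma}\label{lem-compare}
For any L\'evy process $\xi$, any $x>0$, $y\in\R$ and $0\le N\le t$, the number $p:=\bE_x\big(f_{N,y}(\xi_{t-N});\tau>t-N\big)$ satisfies
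\[
C_{sub}\,p\le e^{\alpha t}\P_x(M_t>y)\le\theta(N)\,p .
\]
\end{lemma}

\begin{proof}
Let $s=t-N$, and let $L$ be the set of $u\in\cN_s$ that have a descendant in $\cN_t$, counting a particle among its own descendants. The set $L$ depends only on the family tree, and
\[
\P_x(L\ne\emptyset)=g(t),\qquad \E_x|L|=e^{-\alpha s}g(N).
\]
For $u\in L$, let $D_u$ be the event that $u$ has a descendant in $\cN_t^0$ lying above $y$. Then $\{M_t>y\}=\bigcup_{u\in L}D_u$.

Condition on $L$ and on the family tree up to time $s$. For each $u\in L$, the path $X_u$ on $[0,s]$ is a copy of $\xi$ started from $x$. Given this path, the progeny of $u$ is a branching L\'evy process started from $X_u(s)$ and conditioned on $\widetilde\zeta>N$. So each $D_u$ has conditional probability $p$. The conditional probability of their union therefore lies between $p1_{\{L\ne\emptyset\}}$ and $p|L|$. Taking expectations,
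\[
g(t)\,p\le\P_x(M_t>y)\le e^{-\alpha s}g(N)\,p .
\]
Multiply by $e^{\alpha t}$ and use \eqref{Csub}.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{thm-survival}]
Apply Lemma \ref{lem-compare} with $y=0$. Use $N=0$ for the lower bound and $f_{N,0}\le1$ for the upper bound. This gives
\[
C_{sub}\,\bP_x(\tau>t)\le e^{\alpha t}\P_x(\zeta>t)\le\theta(N)\,\bP_x(\tau>t-N).
\]
If $\mu=0$, the asymptotics of $\bP_x(\tau>t)$ are given by \eqref{tail}. If $\mu>0$, then $\bP_x(\tau>t)\to q_x>0$ by Lemma \ref{lem-pos}. In both cases $\bP_x(\tau>t-N)\sim\bP_x(\tau>t)$ for fixed $N$. Let $t\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{thm-Mt}]
Put $y_t:=\mu t+y\sqrt t$. By Theorem \ref{thm-rayleigh} or Lemma \ref{lem-pos}, the law of $(\xi_t-\mu t)/\sqrt t$ given $\tau>t$ converges to a law $\nu$ without atoms. For fixed $N$,
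\[
f_{N,y_t}(z)\le1_{\{z>y_t-t^{1/4}\}}+\varepsilon_t,\qquad
\varepsilon_t:=\P_0\Big(\max_{u\in\cN_N}X_u(N)>t^{1/4}\,\Big|\,\widetilde\zeta>N\Big),
\]
and $\varepsilon_t\to0$ as $t\to\infty$. Lemma \ref{lem-compare}, again with $N=0$ for the lower bound, gives
\begin{align*}
C_{sub}\,\bP_x(\xi_t>y_t\mid\tau>t)&\le\frac{e^{\alpha t}\P_x(M_t>y_t)}{\bP_x(\tau>t)}\\
&\le\theta(N)\frac{\bP_x(\tau>t-N)}{\bP_x(\tau>t)}\Big(\bP_x(\xi_{t-N}>y_t-t^{1/4}\mid\tau>t-N)+\varepsilon_t\Big).
\end{align*}
As $t\to\infty$, the two bounds tend to $C_{sub}\,\nu((y,\infty))$ and $\theta(N)\,\nu((y,\infty))$. Let $N\to\infty$ and insert the asymptotics of $\bP_x(\tau>t)$.
\end{proof}

\begin{proof}[Proof of part (3) of Theorems \ref{thm-survival} and \ref{thm-Mt}]
Theorem \ref{thm-survival}(3) is the case $y=0$ of Theorem \ref{thm-Mt}(3). Let $f\ge0$ be bounded and non-decreasing. By \eqref{esscher} and Theorem \ref{thm-local}, applied under $\bP^{\lambda_*}$ to $h(z)=f(z)e^{-\lambda_*z}$,
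\begin{align*}
t^{3/2}e^{-\Psi(\lambda_*)t}\,\bE_x\big(f(\xi_t);\tau>t\big)
&=e^{\lambda_*x}\,t^{3/2}\,\bE_x^{\lambda_*}\big(h(\xi_t);\tau>t\big)\\
&\to\kappa(x)\int_0^\infty f(z)e^{-\lambda_*z}\widehat R^*(z)\,\dd z<\infty .
\end{align*}
Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of $t^{3/2}e^{(\alpha-\Psi(\lambda_*))t}\P_x(M_t>y)/\kappa(x)$ as $t\to\infty$. Taking $f=f_{N,y}$ at time $t-N$ and using Lemma \ref{lem-compare}, we get
\begin{equation}\label{squeeze}
\frac{C_{sub}}{\theta(N)}\,I_N(y)\le\underline\ell\le\overline\ell\le I_N(y)\qquad\text{for every }N\ge0 .
\end{equation}
Since $I_0(y)=\int_y^\infty e^{-\lambda_*z}\widehat R^*(z)\,\dd z\in(0,\infty)$, the case $N=0$ shows that $0<\underline\ell\le\overline\ell<\infty$. By \eqref{squeeze}, $\overline\ell\le I_N(y)\le\underline\ell\,\theta(N)/C_{sub}$. Letting $N\to\infty$ shows that $\underline\ell=\overline\ell=\lim_{N\to\infty}I_N(y)$.
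\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-yaglom}]
Divide the limits of Theorem \ref{thm-Mt} by those of Theorem \ref{thm-survival}. This gives (1) and (2). In case (3), $\P_x(M_t>y\mid\zeta>t)\to C_1(y)/C_0$ for every $y\ge0$, and the limit does not depend on $x$. No mass escapes, because \eqref{squeeze} gives $C_1(y)\le I_0(y)\to0$ as $y\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-M}}\label{sec-M}

Let $\xi$ be spectrally negative, and recall that $\gamma=\psi(\alpha)$ and $W=W^{(\alpha)}$. Let $\widetilde M:=\sup_{t\ge0}\max_{u\in\cN_t}X_u(t)$ be the all-time maximum without killing, and put $w(r):=\P_0(\widetilde M>r)$.

We use one first-moment bound. Let $T$ be a stopping time of the motion, and let $D\subset\{T<\infty\}$ be an event determined by the path up to $T$. Consider the particles whose ancestral path belongs to $D$ and reaches its time $T$ during their own lifetime. The tree is independent of the displacements and $\E_x|\cN_t|=e^{-\alpha t}$. Hence the positions of these particles at time $T$ have mean measure $\bE_x(e^{-\alpha T};D,\,\xi_T\in\cdot\,)$. By the strong Markov property and the lack of memory of lifetimes, each of them starts a new copy of the branching process. A union bound gives
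\begin{equation}\label{line}
\begin{split}
&\P_x(\text{some line of descent lies in $D$ and exceeds $y$ at or after time $T$})\\
&\qquad\le\bE_x\big(e^{-\alpha T}w(y-\xi_T);D\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem-free}
The function $e^{\gamma r}w(r)$ is non-increasing on $[0,\infty)$. Its limit $C_2(\alpha)$ as $r\to\infty$ belongs to $[C_{sub},1]$.
\end{lemma}

\begin{proof}
Apply \eqref{line} with $x=0$, $T=\tau_z^+$, $D=\{T<\infty\}$ and $y=z+r$. By \eqref{exit}, $w(z+r)\le e^{-\gamma z}w(r)$. This gives the monotonicity and $C_2(\alpha)\le1$.

For the lower bound, follow the ancestral line of the last particle to die. This line is selected by the family tree alone, so its path is a copy of $\xi$ run for the independent time $\widetilde\zeta$. By \eqref{Csub} and \eqref{exit},
\[
w(r)\ge\bE_0\big(g(\tau_r^+);\tau_r^+<\infty\big)\ge C_{sub}\,\bE_0\big(e^{-\alpha\tau_r^+}\big)=C_{sub}\,e^{-\gamma r}.\qedhere
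\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-M}]
We claim that, for $r>0$ and $y>x+r$,
\begin{equation}\label{Msandwich}
C_2(\alpha)\frac{W(x)}{W(y)}\le\P_x(M>y)\le w(r)\frac{W(x)}{W(y-r)} .
\end{equation}
The upper bound follows from \eqref{exit} and from \eqref{line} with $T=\tau^+_{y-r}$ and $D=\{T<\tau\}$.

For the lower bound, suppose that $\widetilde M>y$. Then either $M>y$, or some line of descent is killed before passing $y$ and exceeds $y$ later. By \eqref{line} with $T=\tau$ and $D=\{\tau<\tau_y^+\}$,
\[
w(y-x)\le\P_x(M>y)+\bE_x\big(e^{-\alpha\tau}w(y-\xi_\tau);\tau<\tau_y^+\big).
\]
Lemma \ref{lem-free} gives $w(y-x)\ge e^{\gamma x}w(y)$ and $w(y-\xi_\tau)\le e^{\gamma\xi_\tau}w(y)$. Hence
\[
\P_x(M>y)\ge w(y)\Big(e^{\gamma x}-\bE_x\big(e^{\gamma\xi_\tau-\alpha\tau};\tau<\tau_y^+\big)\Big)=w(y)\,e^{\gamma y}\,\frac{W(x)}{W(y)} .
\]
The equality comes from \eqref{exit} and optional stopping at $\tau\wedge\tau_y^+$ of the martingale $e^{\gamma\xi_t-\alpha t}$, which is at most $e^{\gamma y-\alpha t}$ up to that time. Since $e^{\gamma y}w(y)\ge C_2(\alpha)$, this proves \eqref{Msandwich}.

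Multiply \eqref{Msandwich} by $e^{\gamma y}$ and let $y\to\infty$. By \eqref{Wasym}, the two bounds tend to $C_2(\alpha)W(x)\Psi'(\gamma)$ and $e^{\gamma r}w(r)W(x)\Psi'(\gamma)$. Letting $r\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Asmussen, S. and Hering, H.: \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{Bolthausen} Bolthausen, E.: On a functional central limit theorem for random walks conditioned to stay positive. \emph{Ann. Probab.} \textbf{4} (1976), 480--485.

\bibitem{CWX} Cui, Z.-H., Wu, H. and Xu, W.: Local asymptotics for entrance laws of reflected L\'evy excursions. arXiv:2610.03449.

\bibitem{DTW} Denisov, D., Tarasov, A. and Wachtel, V.: Berry--Esseen inequality for random walks conditioned to stay positive. arXiv:2412.08502.

\bibitem{DW} Denisov, D. and Wachtel, V.: Fluctuations of discrete-time random walks. arXiv:2602.18081.

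\bibitem{DR} Doney, R. A. and Rivero, V.: Asymptotic behaviour of first passage time distributions for L\'evy processes. \emph{Probab. Theory Related Fields} \textbf{157} (2013), 1--45.

\bibitem{Feller} Feller, W.: \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York, 1971.

\bibitem{GX} Grama, I. and Xiao, H.: Conditioned local limit theorems for random walks on the real line. arXiv:2110.05123.

\bibitem{Hirano} Hirano, K.: L\'evy processes with negative drift conditioned to stay positive. \emph{Tokyo J. Math.} \textbf{24} (2001), 291--308.

\bibitem{HRS} Hou, H., Ren, Y.-X. and Song, R.: Tails of extinction time and maximal displacement for critical branching killed L\'evy process. arXiv:2405.09019.

\bibitem{HRSZ} Hou, H., Ren, Y.-X., Song, R. and Zhu, Y.: Asymptotic behaviors of subcritical branching killed Brownian motion with drift. arXiv:2407.01816.

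\bibitem{HZ} Hou, H. and Zhang, S.: On the maximal displacement of subcritical branching random walks with or without killing. arXiv:2508.15156.

\bibitem{Iglehart} Iglehart, D. L.: Random walks with negative drift conditioned to stay positive. \emph{J. Appl. Probab.} \textbf{11} (1974), 742--751.

\bibitem{KKR} Kuznetsov, A., Kyprianou, A. E. and Rivero, V.: The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}, Lecture Notes in Math. 2061, Springer, 2012, 97--186.

\bibitem{Kyp} Kyprianou, A. E.: \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, Heidelberg, 2014.

\bibitem{KP} Kyprianou, A. E. and Palmowski, Z.: Quasi-stationary distributions for L\'evy processes. \emph{Bernoulli} \textbf{12} (2006), 571--581.

\bibitem{Petrov} Petrov, V. V.: \emph{Sums of Independent Random Variables}. Springer, Berlin, 1975.

\bibitem{PU} Pitman, J. and Uribe Bravo, G.: The convex minorant of a L\'evy process. \emph{Ann. Probab.} \textbf{40} (2012), 1636--1674.

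\bibitem{Profeta} Profeta, C.: Maximal displacement of spectrally negative branching L\'evy processes. \emph{Bernoulli} \textbf{30} (2024), 961--982.

\bibitem{RSZ} Ren, Y.-X., Song, R. and Zhu, Y.: Asymptotic behaviors of subcritical branching killed L\'evy processes. arXiv:2503.03580.

\bibitem{Sato} Sato, K.: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge, 1999.

\bibitem{Stone} Stone, C.: A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36} (1965), 546--551.

\bibitem{VW} Vatutin, V. A. and Wachtel, V.: Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} \textbf{143} (2009), 177--217.

\bibitem{Xu} Xu, W.: Asymptotic results for heavy-tailed L\'evy processes and their exponential functionals. \emph{Bernoulli} \textbf{27} (2021), 2766--2803.

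\bibitem{Zubkov} Zubkov, A. M.: Limiting distributions of the distance to the closest common ancestor. \emph{Theory Probab. Appl.} \textbf{20} (1975), 602--612.

\end{thebibliography}

\end{document}
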